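\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand\Ad{\operatorname{Ad}}
\newcommand\C{{\mathbb C}}
\newcommand\CC{\operatorname{CC}}
\newcommand\eps{\varepsilon}
\newcommand\g{{\mathfrak g}}
\newcommand\h{{\mathfrak h}}
\newcommand\n{{\mathfrak n}}
\newcommand\fa{{\mathfrak a}}
\newcommand\fl{{\mathfrak l}}
\newcommand\fp{{\mathfrak p}}
\newcommand\orb{\mathrm{orb}}
\newcommand\trig{\mathrm{trig}}
\newcommand\gorb{\g_{\mathrm{out}}^{\orb}}
\newcommand\gtrig{\g_{\mathrm{out}}^{\trig}}
\newcommand\gall{\hat\g^{\tilde D}}
\newcommand\Ind{\operatorname{Ind}}
\newcommand\Res{\operatorname{Res}}
\newcommand\tr{\operatorname{tr}}
\newcommand\wt{\operatorname{wt}}
\newcommand\khat{{\hat k}}
\newcommand\one{\boldsymbol{1}}
\newcommand\cls[1]{\langle #1\rangle}
\newcommand\Refcite[1]{Ref.~\cite{#1}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
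\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{A Short Proof of Factorisation\\
for the Trigonometric\\
Wess-Zumino-Witten Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Takebe's factorisation of the trigonometric twisted WZW model into
orbifold WZW models is derived from a splitting of the loop algebras at
the node. The general theorem becomes an instance of Frobenius
reciprocity, and its finite form becomes a weight space decomposition.
\end{abstract}

\section{Introduction}
\label{sec:intro}

The twisted Wess-Zumino-Witten (WZW) model of Kuroki and
Takebe~\cite{KT} is the conformal field theory behind Etingof's elliptic
Knizhnik-Zamolodchikov equations.\cite{Et} Takebe studied its
trigonometric degeneration and proved two factorisation theorems, which
express the conformal coinvariants on the singular curve through those
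on an orbifold.\cite{T1} The first (Theorem~4.2 there) holds for all
smooth modules at every level. The second (Theorem~5.1 there) gives a
finite direct sum under a finiteness condition. It is an input to his
proof that, for integrable modules, the sheaves of conformal blocks are
locally free at the boundary of the moduli space.\cite{T2}

The original proof, which is the only one known to us, follows
Tsuchiya-Ueno-Yamada~\cite{TUY} and Nagatomo-Tsuchiya.\cite{NT} It first
treats the sections vanishing at the node by a lemma of Kazhdan and
Lusztig,\cite{KL} and then identifies the remaining relations by two
inclusions. For the finite form it truncates the universal Verma modules
by suitable ideals, shows that the truncation is harmless, decomposes it
into a double sum and discards the off-diagonal terms.

Our purpose is to prove both theorems, under their original hypotheses,
without these steps. The point is that the gluing condition at the node
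is transversal to the constant sections. Consequently the Laurent
polynomials are a complement to the sections regular at the node, both
locally and globally, and the first theorem follows by comparing two
induced modules. The same transversality shows that a weight vector at
the marked points determines the two weights at the node. This gives the
second theorem.

Several ingredients come from earlier work. The comparison of induced
modules by the Poincar\'e-Birkhoff-Witt (PBW) theorem is standard, and
is the mechanism behind the Kazhdan-Lusztig lemma. Attaching a single
module to the two branches of a node is the viewpoint of Damiolini,
Gibney, Tarasca and Krashen~\cite{DGT,DGK} for vertex operator algebras;
Griffin~\cite{Gr} has removed their cofiniteness assumption by an
induction on the length of monomials. Looijenga~\cite{Lo} obtains
factorisation for integrable modules from the residual action of two
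copies of the finite dimensional Lie algebra, and \S\ref{sec:f2} is an
abelian analogue of his argument. These works treat untwisted models,
while the twisted theories of Damiolini~\cite{Da} and
Hong-Kumar~\cite{HK} treat integrable modules. Finally, the splitting in
Lemma~\ref{lem:split} comes from a Manin triple of a kind familiar for
trigonometric $r$ matrices. See Abedin and Burban.\cite{AB} Our
contribution is the use of this splitting to shorten the proof of
factorisation. No result of the papers just cited is assumed.

We recall the two models in \S\ref{sec:review}. The general theorem is
proved in \S\ref{sec:f1} and the finite one in \S\ref{sec:f2}. Weyl
modules serve as an example in \S\ref{sec:weyl}, and \S\ref{sec:summary}
collects some remarks.

\subsection*{Notations}

\begin{itemize}
\item $N\geqq2$ and $L\geqq1$ are integers, $k$ is any complex number
 and $\eps=\exp(2\pi i/N)$.

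\item $\g=sl_N(\C)$, $(A|B)=\tr(AB)$, and $\h\subset\g$ is the
 subalgebra of diagonal matrices.

\item $U\fa$ is the enveloping algebra of a Lie algebra $\fa$, and
 $\Ind_{\fa_2}^{\fa}Y=U\fa\otimes_{U\fa_2}Y$. The PBW theorem is used in
 this form: if $\fa$ is, as a vector space, the direct sum of two
 subalgebras $\fa_1$ and $\fa_2$, then multiplication
 $U\fa_1\otimes U\fa_2\to U\fa$ is bijective. In particular
 \begin{equation}
  U\fa_1\otimes Y\overset{\sim}{\to}\Ind_{\fa_2}^{\fa}Y
 \label{pbw}
 \end{equation}
 for every $\fa_2$-module $Y$.
\end{itemize}

\section{Review of trigonometric and orbifold WZW models}
\label{sec:review}

This section contains the definitions of \Refcite{T1} that we need. Let
$\gamma=\operatorname{diag}(1,\eps^{-1},\dots,\eps^{1-N})$ and let
$\beta=E_{12}+\cdots+E_{N-1,N}+E_{N1}$ be the cyclic permutation matrix.
A $\g$-valued rational function or Laurent series in $t$ is called
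{\em equivariant} if
\[
 f(\eps t)=\Ad\gamma\,(f(t)).
\]
For a series this is a separate condition on each coefficient. The
condition on the constant term is that it belongs to $\h$.

Fix $t_1,\dots,t_L\in\C^\times$ such that the $NL$ points $\eps^at_i$
are distinct. They define points $Q_i$ of the orbifold
${\mathbb P}^1/(\Z/N\Z)$\def\Z{{\mathbb Z}}. Put $D=Q_1+\cdots+Q_L$,
$\tilde D=D+(0)+(\infty)$ and
\[
 \g^{Q_i}=\g((t-t_i)),\quad \g^{Q_i}_+=\g[[t-t_i]],\quad
 \g^D=\bigoplus_i\g^{Q_i},\quad \g^D_+=\bigoplus_i\g^{Q_i}_+.
\]
Let $\g^{(0)}\subset\g((t))$ and $\g^{(\infty)}\subset\g((t^{-1}))$ be
the subalgebras of equivariant series. For $*=0,\infty$ we have
$\g^{(*)}=\n^{(*)}_-\oplus\h\oplus\n^{(*)}_+$, the three summands being
the polar parts, the constants and the series vanishing at $*$. The Lie
algebra
\[
 \gall=\g^{(0)}\oplus\g^D\oplus\g^{(\infty)}\oplus\C\khat
\]
is the central extension with cocycle
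\[
 c(A,B)=\frac1N\Res_0(dA_0|B_0)+\sum_{i=1}^L\Res_{t_i}(dA_i|B_i)
       +\frac1N\Res_\infty(dA_\infty|B_\infty).
\]
Adjoining $\C\khat$ to $\g^{Q_i}$, $\g^D$ and $\g^{(*)}$ gives its
subalgebras $\hat\g^{Q_i}$, $\hat\g^D$ and $\hat\g^{(*)}$.

\begin{definition}
The Lie algebra $\gorb$ consists of the equivariant rational functions
with no poles outside $0$, $\infty$ and the points $\eps^at_i$. Its
subalgebra $\gtrig$ consists of those $f$ which are regular at $0$ and
$\infty$ and satisfy $f(\infty)=\Ad\beta\,(f(0))$.
\end{definition}

For $f,g\in\gorb$ the form $(df|g)$ is invariant under
$t\mapsto\eps t$. Hence $Nc(f,g)$ is the sum of all its residues, which
is zero, and Laurent expansion makes $\gorb$ a subalgebra of $\gall$.
For $f,g\in\gtrig$ the residues at $0$ and $\infty$ vanish, so expansion
at the $t_i$ alone also makes $\gtrig$ a subalgebra of $\hat\g^D$.

Throughout, $M_i$ is a smooth $\hat\g^{Q_i}$-module of level $k$ (that
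is, $\khat$ acts as $k$), and $M=M_1\otimes\cdots\otimes M_L$ is the
resulting $\hat\g^D$-module of level $k$. The only role of smoothness is
to let Laurent series act, and any module over the algebra
$\hat\g^{Q_i}$ above will do.

\begin{definition}
The spaces of {\em conformal coinvariants} of $M$ and of a
$\gall$-module $Y$ are
\[
 \CC_\trig(M)=M/\gtrig M,\qquad \CC_\orb(Y)=Y/\gorb Y.
\]
Their linear duals are the spaces of {\em conformal blocks}.
\end{definition}

We state the theorems for coinvariants. The versions for blocks are
obtained by dualising.

\section{Factorisation (1)}
\label{sec:f1}

We begin with the modules to be inserted at $0$ and $\infty$.

\begin{definition}
For $*=0,\infty$, the {\em universal Verma module} $M(0)_*$ is the
quotient of $U\hat\g^{(*)}$ by the left ideal generated by $\n_+^{(*)}$
and $\khat-k$. The class of $1$ is written $\one_*$. Adding the elements
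$H-\mu(H)$ ($H\in\h$) to the generators, for some $\mu\in\h^*$, gives the
{\em Verma module} $M_\mu$ with cyclic vector $1_\mu$.
\end{definition}

As $\h$ normalises $\n_+^{(*)}$, it acts on $M(0)_*$ by right
multiplication. Thus the level $k$ $\gall$-module
\[
 W:=M(0)_0\otimes M\otimes M(0)_\infty
\]
carries a right action of the abelian Lie algebra $\h\oplus\h$ which
commutes with $\gall$:
\[
 (v_0\otimes v\otimes v_\infty)\cdot(H,H')
 =v_0H\otimes v\otimes v_\infty+v_0\otimes v\otimes v_\infty H'.
\]
We also regard $\h\oplus\h$ as the constants in
$\g^{(0)}\oplus\g^{(\infty)}$. Consider its subspaces
\[
 \h_1=\{(H,H)\mid H\in\h\},\qquad
 \h_\beta=\{(H,\Ad\beta\,(H))\mid H\in\h\}.
\]
The right action of $\h_\beta$ is called $\rho_{1,\beta}$ in
\Refcite{T1}. A traceless diagonal matrix fixed by the cyclic
permutation is zero. Therefore $1-\Ad\beta$ is invertible on $\h$, and
\begin{equation}
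 \h\oplus\h=\h_1\oplus\h_\beta.
\label{transversal}
\end{equation}

\begin{theorem}[\Refcite{T1}, Theorem 4.2]
\label{thm:general}
The map $v\mapsto\one_0\otimes v\otimes\one_\infty$ induces an
isomorphism
\[
 \CC_\trig(M)\overset{\sim}{\to}
 \CC_\orb(W)/\CC_\orb(W)\cdot\h_\beta .
\]
\end{theorem}

The right hand side is $W/(\gorb W+W\h_\beta)$. We shall divide by
$\h_\beta$ first and by $\gorb$ afterwards.

\begin{proof}
Let
\[
 \fp:=\bigl(\n^{(0)}_+\oplus\h_\beta\oplus\n^{(\infty)}_+\bigr)
      \oplus\hat\g^D
\]
be the subalgebra of $\gall$ whose elements are regular at $0$ and
$\infty$ and satisfy the gluing condition. Thus $\gorb\cap\fp=\gtrig$.
The summand in parentheses is an ideal of $\fp$, and we make $M$ a
$\fp$-module by letting it act as zero. Let $\fl\subset\gorb$ be the
subalgebra of equivariant Laurent polynomials.

\begin{lemma}
\label{lem:split}
As vector spaces, $\gall=\fl\oplus\fp$ and $\gorb=\fl\oplus\gtrig$.
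\end{lemma}

\begin{proof}
Let $A\in\gall$ and $f\in\fl$. The difference $A-f$ is regular at $0$
and $\infty$ exactly when $f$ agrees with $A_0$ in the negative powers
of $t$ and with $A_\infty$ in the positive powers. This prescribes $f$
except for its constant term $H\in\h$. By \eqref{transversal}, exactly
one $H$ puts the pair of values of $A-f$ at $0$ and $\infty$ into
$\h_\beta$. This proves the first equality. Intersecting it with
$\gorb$, which contains $\fl$, gives the second.
\end{proof}

Identify $M$ with $\one_0\otimes M\otimes\one_\infty$. The module $W$ is
induced from the
$(\n_+^{(0)}\oplus\n_+^{(\infty)}\oplus\hat\g^D)$-module $M$, since by
\eqref{pbw} both $W$ and this induced module are
$U(\n_-^{(0)}\oplus\h)\otimes M\otimes U(\n_-^{(\infty)}\oplus\h)$.
The left and right actions of $\h\oplus\h$ agree on vectors of $M$, so
$W\h_\beta$ is the $\gall$-submodule generated by $\h_\beta M$. Dividing
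by it adds just the relations $\h_\beta M=0$, that is,
\[
 W/W\h_\beta=\Ind_{\fp}^{\gall}M.
\]
Now the natural homomorphism of $\gorb$-modules
\begin{equation}
 \Ind_{\gtrig}^{\gorb}M\longrightarrow\Ind_{\fp}^{\gall}M=W/W\h_\beta
\label{key}
\end{equation}
is bijective: by Lemma~\ref{lem:split} and \eqref{pbw} it is the
identity map of $U\fl\otimes M$. Taking coinvariants, we obtain
\[
 W/(\gorb W+W\h_\beta)
 \cong\C\otimes_{U\gorb}U\gorb\otimes_{U\gtrig}M
 =M/\gtrig M.\qedhere
\]
\end{proof}

\section{Factorisation (2)}
\label{sec:f2}

Suppose now that each $M_i$ is generated over $\hat\g^{Q_i}$ by a finite
dimensional subspace $V_i$ with $\g_+^{Q_i}V_i\subset V_i$. The
constants make $V=V_1\otimes\cdots\otimes V_L$ a finite dimensional
$\g$-module, so $V$ is the direct sum of its weight spaces $V_\lambda$,
$\lambda\in\wt(V)$. For $\lambda\in\h^*$ put
\begin{equation}
 \tilde\lambda=\lambda\circ(1-\Ad\beta)^{-1}\circ\Ad\beta,\qquad
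 \tilde\lambda'=-\lambda\circ(1-\Ad\beta)^{-1}.
\label{weights}
\end{equation}

\begin{theorem}[\Refcite{T1}, Theorem 5.1]
\label{thm:finite}
For such modules $\dim\CC_\trig(M)\leqq\dim V<\infty$, and the maps
$v\mapsto1_{\tilde\lambda}\otimes v\otimes1_{\tilde\lambda'}$ induce an
isomorphism
\[
 \CC_\trig(M)\overset{\sim}{\to}\bigoplus_{\lambda\in\wt(V)}
 \CC_\orb(M_{\tilde\lambda}\otimes M\otimes M_{\tilde\lambda'}),
\]
with $M_{\tilde\lambda}$ placed at $0$ and $M_{\tilde\lambda'}$ at
$\infty$.
\end{theorem}

\begin{proof}
Put $C=W/(\gorb W+W\h_\beta)$ and write $\cls v$ for the class of
$\one_0\otimes v\otimes\one_\infty$. By Theorem~\ref{thm:general}, the
map $v\mapsto\cls v$ identifies $\CC_\trig(M)$ with $C$. We shall
diagonalise the right action of $\h\oplus\h$ on $C$. We first find a
spanning set. The following is Lemma~5.2 of \Refcite{T1}, which we
deduce from Lemma~\ref{lem:split}.

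\begin{lemma}
\label{lem:span}
We have $\g^D=\gtrig\oplus\g^D_+$ and $M=V+\gtrig M$.
\end{lemma}

\begin{proof}
Given polar parts $p_i\in(t-t_i)^{-1}\g[(t-t_i)^{-1}]$, the function
\[
 \sum_{i=1}^L\sum_{a=0}^{N-1}(\Ad\gamma)^{-a}\,p_i(\eps^at)
\]
lies in $\gorb=\fl\oplus\gtrig$ and has polar part $p_i$ at $t_i$. The
elements of $\gorb$ regular at every $t_i$ are exactly those of $\fl$.
Hence $\gtrig\to\g^D/\g^D_+$ is bijective. The PBW theorem then gives
$M=U\gtrig\,U(\g^D_+\oplus\C\khat)\,V=U\gtrig\,V$.
\end{proof}

Thus $C=\cls V$, which proves the bound on the dimension.

Define $\chi_\lambda(H,H')=\tilde\lambda(H)+\tilde\lambda'(H')$. The
formulae \eqref{weights} say that
\begin{equation}
 \chi_\lambda|_{\h_\beta}=0,\qquad\chi_\lambda(H,H)=-\lambda(H).
\label{chi}
\end{equation}
On the other hand $\h_\beta$ acts as zero on $C$, and, because the
constant function $H\in\h$ belongs to $\gorb$,
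\begin{equation}
 \cls v\cdot(H,H)=-\cls{Hv}\qquad(v\in M).
\label{charge}
\end{equation}
By \eqref{transversal}, it follows that $\h\oplus\h$ acts on
$\cls{V_\lambda}$ through $\chi_\lambda$. These characters are distinct,
so
\[
 C=\bigoplus_{\lambda\in\wt(V)}\cls{V_\lambda}
\]
is the decomposition into eigenspaces.

Let $I_\lambda\subset U(\h\oplus\h)$ be the ideal generated by the
elements $\eta-\chi_\lambda(\eta)$, $\eta\in\h\oplus\h$. Then
$CI_\lambda$ is the sum of the eigenspaces other than $\cls{V_\lambda}$,
whence $C\overset{\sim}{\to}\bigoplus_{\lambda\in\wt(V)}C/CI_\lambda$.
We have $\h_\beta\subset I_\lambda$ by \eqref{chi}, and
$W/WI_\lambda=M_{\tilde\lambda}\otimes M\otimes M_{\tilde\lambda'}$ by
the definition of Verma modules. Therefore
\begin{equation}
 C/CI_\lambda=W/(\gorb W+WI_\lambda)
 =\CC_\orb(M_{\tilde\lambda}\otimes M\otimes M_{\tilde\lambda'}),
\label{fibre}
\end{equation}
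and the theorem follows.
\end{proof}

\section{Example (Weyl modules)}
\label{sec:weyl}

We recover the computation in \S6 of \Refcite{T1}. Let $V_i$ be a finite
dimensional $\g$-module, on which $\g^{Q_i}_+$ acts by evaluation at
$t_i$ and $\khat$ acts as $k$, and let $M_i$ be the induced
$\hat\g^{Q_i}$-module. Then $M=U\gtrig\otimes V$ by Lemma~\ref{lem:span}
and \eqref{pbw}. Hence $v\mapsto\cls v$ is injective on $V$, and the
proof of Theorem~\ref{thm:finite} gives
\[
 \CC_\trig(M)\cong V,\qquad
 \CC_\orb(M_{\tilde\lambda}\otimes M\otimes M_{\tilde\lambda'})
 \cong\cls{V_\lambda}\cong V_\lambda .
\]
No separate calculation on the orbifold is required.

\section{Summary and concluding remarks}
\label{sec:summary}

Both theorems rest on the transversality \eqref{transversal}. It makes
$\fl$ a common complement in Lemma~\ref{lem:split}, and it determines
the character $\chi_\lambda$ from the two conditions \eqref{chi}. The
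only outside facts used are the residue theorem, the PBW theorem and
the weight decomposition of finite dimensional $\g$-modules.

We close with three remarks.
\begin{itemize}
\item The identities \eqref{charge} and \eqref{fibre} do not use the
 finiteness condition. For every smooth $M$ and every $\lambda\in\h^*$
 they give
 \[
  \CC_\orb(M_{\tilde\lambda}\otimes M\otimes M_{\tilde\lambda'})\cong
  M\Big/\Bigl(\gtrig M+\sum_{H\in\h}(H-\lambda(H))M\Bigr).
 \]
 So the orbifold coinvariants are the fibres over $\h^*$ of the
 $U\h$-module $\CC_\trig(M)$. This is a precise form of the heuristic
 direct integral in \S4 of \Refcite{T1}.

\item The isomorphism \eqref{key} is stronger than
 Theorem~\ref{thm:general}: it identifies the $\gorb$-module
 $W/W\h_\beta$ itself, before coinvariants are taken.

\item The argument depends on the twist by $\beta$. In the untwisted WZW
 model the gluing condition is $f(0)=f(\infty)$, which the constants
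 satisfy, so the analogue of \eqref{transversal} fails. We do not claim
 a new proof of the theorems of Refs.~\cite{TUY,DGT} in arbitrary
 genus.
\end{itemize}

\begin{thebibliography}{99}

\bibitem{KT} G.~Kuroki and T.~Takebe, Twisted Wess-Zumino-Witten models
on elliptic curves, {\em Comm. Math. Phys.} {\bf 190} (1997), 1--56;
arXiv:q-alg/9612033.

\bibitem{Et} P.~I.~Etingof, Representations of affine Lie algebras,
elliptic $r$-matrix systems, and special functions, {\em Comm. Math.
Phys.} {\bf 159} (1994), 471--502.

\bibitem{T1} T.~Takebe, Trigonometric degeneration and orbifold
Wess-Zumino-Witten model.~I, arXiv:math/0302170.

\bibitem{T2} T.~Takebe, Trigonometric degeneration and orbifold
Wess-Zumino-Witten model.~II, arXiv:math/0312138.

\bibitem{TUY} A.~Tsuchiya, K.~Ueno and Y.~Yamada, Conformal field theory
on universal family of stable curves with gauge symmetries, {\em Adv.
Stud. Pure Math.} {\bf 19} (1989), 459--566.

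\bibitem{NT} K.~Nagatomo and A.~Tsuchiya, Conformal field theories
associated to regular chiral vertex operator algebras, I: Theories over
the projective line, {\em Duke Math. J.} {\bf 128} (2005), 393--471.

\bibitem{KL} D.~Kazhdan and G.~Lusztig, Tensor structures arising from
affine Lie algebras. I, II, {\em J. Amer. Math. Soc.} {\bf 6} (1993),
905--947, 949--1011.

\bibitem{DGT} C.~Damiolini, A.~Gibney and N.~Tarasca, On factorization
and vector bundles of conformal blocks from vertex algebras,
arXiv:1909.04683.

\bibitem{DGK} C.~Damiolini, A.~Gibney and D.~Krashen, Factorization
presentations, arXiv:2207.05110.

\bibitem{Gr} C.~Griffin, Conformal blocks for modular vertex algebras,
arXiv:2609.38376.

\bibitem{Lo} E.~Looijenga, Conformal blocks revisited,
arXiv:math/0507086.

\bibitem{Da} C.~Damiolini, Conformal blocks attached to twisted groups,
arXiv:1707.04448.

\bibitem{HK} J.~Hong and S.~Kumar, Conformal blocks for Galois covers of
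algebraic curves, arXiv:1807.00118.

\bibitem{AB} R.~Abedin and I.~Burban, Algebraic geometry of Lie
bialgebras defined by solutions of the classical Yang-Baxter equation,
arXiv:2012.05678.

\end{thebibliography}

\end{document}
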